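# Damped wave equations beyond stabilisation: exact decay rates and the sharp size of oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-\Delta u+(\mu(t)+\sigma(t))u_t=0$, where $\mu$ is monotone and $\sigma$ oscillates. We replace the stabilisation and $C^m$ conditions of Hirosawa and Wirth by a weaker condition on the $p$-variation of Fourier integrals of $\sigma$, in the optimal range $p<2$. We also prove a criterion of van der Corput type. Under either condition we find the exact decay rate for every non-increasing $\mu\ge0$. For $\mu\sim\mu_0/t$ and $\sigma\sim t^{-\beta}\sin t^\alpha$ with $\alpha\ne1$, the unperturbed rate persists if and only if $\beta\ge1-\alpha/2$. Earlier results required $\beta\ge1$.

## 1. Introduction

Consider
$$u_{tt}-\Delta u+b(t)u_t=0\quad\text{on }[0,\infty)\times\mathbb R^n,\qquad b=\mu+\sigma .$$
Throughout, $\mu:[0,\infty)\to[0,\infty)$ is non-increasing and $\sigma\in L^1_{\rm loc}[0,\infty)$ is real. Our $b$ is the $2b$ of [HW]. Put
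$$\lambda(t)=\exp\Big(\frac12\int_0^t\mu\Big),\qquad S(t)=\int_0^t\sigma,\qquad E(t)=\|\nabla u(t)\|_2^2+\|u_t(t)\|_2^2,$$
$$\mathcal N(t)=\sup\{E(t)^{1/2}:\ \|u(0)\|_{H^1}^2+\|u_t(0)\|_2^2\le1\}.$$
The Fourier transform leads to
$$v''+bv'+k^2v=0,\qquad V=(kv,v'),\qquad k=|\xi|. \tag{1}$$
By Plancherel's theorem and continuity in $k$, $\mathcal N(t)$ is the supremum of $|V(t)|$ over $k>0$ and over all *normalised* solutions, meaning $(1+k^2)|v(0)|^2+|v'(0)|^2\le1$. Real and complex solutions give the same supremum. Solutions are real unless stated otherwise.

The standard test case is
$$b(t)=\frac{\mu_0}{1+t}+r\,\frac{\sin((1+t)^\alpha)}{(1+t)^\beta},\qquad \mu_0\ge0,\quad r\ne0,\quad\alpha>0,\quad \beta\in\mathbb R. \tag{2}$$

### Known results

For $\sigma=0$, Wirth [W1–W3] treated scale-invariant, non-effective and effective damping separately.

Hirosawa and Wirth [HW] assume that $\mu>0$, $\mu'<0$, $\limsup t\mu(t)<1$, and that $S$ is bounded. They further assume, for some $m\ge1$, $\omega_\infty>0$, $\Theta(t)=o(t)$ and $\Xi\gtrsim\Theta$, that
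$$\int_0^t|e^{S}-\omega_\infty|\lesssim\Theta(t),\qquad |b^{(j)}|\lesssim\Xi^{-j-1}\ \ (1\le j\le m),\qquad\int_t^\infty\Xi^{-m-1}\lesssim\Theta(t)^{-m}. \tag{3}$$
They prove $\mathcal N\lesssim1/\lambda$, and $E\approx\lambda^{-2}$ for each nonzero solution. The main later results are these.

* Ghisi and Gobbino [GG1] proved $\mathcal N\lesssim(1+t)^{-\min(\mu_0,2)/2}$ for (2) with $\beta=1$, $\alpha>1$ and $|r|\le\mu_0$. For $\alpha=\beta=1$, resonance can change the rate [GG2].
* Goto and Hirosawa [GH] extended (3) to very fast oscillations. For (2) they need $\beta\ge1$, or else Gevrey data.
* Hirosawa and Nakajima [HN] treated $\sigma=P(\phi(t))/(1+t)$, with $\phi$ convex and $P$ periodic and Hölder of order $>1/2$. If $b\ge0$ or $\mu_0<1$, they obtain the unperturbed rate when $\phi''\gtrsim1/(1+t)$. For slower phases their estimates in general lose decay or regularity.
* For variable propagation speed on a bounded time interval, Ghisi and Gobbino [GG3] showed that the higher-order conditions reduce to one second-order $L^1$ condition. They also used cancellation to construct particular admissible speeds outside that class.

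For the model (2) and data in $H^1\times L^2$, the decay theorems above all require $\beta\ge1$.

### New results

Call $\sigma$ **neutral** if there is $K$ such that, for $b=\sigma$, all solutions of (1) satisfy $|V(t)|\le K|V(s)|$ for all $s,t\ge0$ and $k>0$.

For a path $F$ write $[F]_p=\sup_{t_0<\dots<t_N}\big(\sum_j|F(t_j)-F(t_{j-1})|^p\big)^{1/p}$. Put
$$F_k(t)=\int_0^t\sigma(s)e^{2iks}\,ds,\qquad \widetilde F_k(t)=\frac k\pi\int_t^{t+\pi/k}F_k(s)\,ds .$$
By Minkowski's inequality, $[\widetilde F_k]_p\le[F_k]_p$.

**Theorem 1.** *Each of the following conditions implies that $\sigma$ is neutral.*

**(A)** *$S$ is bounded, and $\sup_{k>0}[\widetilde F_k]_p<\infty$ for some $1\le p<2$.*

**(B)** *On some half-line $[t_0,\infty)$ we have $\sigma=a\,P(\phi)$, where $a\in C^1$ and $\phi\in C^3$ are real, $w:=|\phi''|^{1/2}>0$, and*
$$|a|\lesssim w,\qquad\int_{t_0}^\infty\frac{a'^2+w'^2}{w^3}\,dt<\infty .$$
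*Here $P$ is real, bounded and $2\pi$-periodic with mean zero, and its Fourier coefficients satisfy $\sum_{j\ne0}|c_j||j|^{-1/2}<\infty$.*

The condition on $c_j$ holds if $P$ has bounded variation or is Hölder of any positive order. The conditions on $a$ and $\phi$ hold if
$$|a|+t|a'|+t|w'|\lesssim w,\qquad \int^\infty\frac{dt}{t^2w}<\infty. \tag{4}$$

Next define
$$R(t)=1+\int_0^t\lambda^{-2},\qquad G(t)=1+\int_0^t\lambda(s)^{-2}\int_0^s\lambda(\tau)^2\,d\tau\,ds .$$

**Theorem 2.** *Let $\sigma$ be neutral. For every non-increasing $\mu\ge0$,*
$$\mathcal N(t)\approx\max_{0\le s\le t}\ \frac{\lambda(s)}{\lambda(t)}\,\frac{R(s)}{\sqrt{G(s)}}, \tag{5}$$
*with constants depending only on $K$. In particular, $\mathcal N\approx1/\lambda$ if $t\mu(t)\le2$ for large $t$. If $\mu\in L^2$, every nonzero solution satisfies $\inf_t\lambda(t)^2E(t)>0$.*

For $\mu=\mu_0/(1+t)$, (5) gives $(1+t)^{-\min(\mu_0,2)/2}$, so the constant $2$ is optimal. For $\mu=(1+t)^{-\varrho}$ with $0\le\varrho<1$, it gives $(1+t)^{-(1+\varrho)/2}$.

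**Theorem 3.** *Let $b$ be given by (2), with $\alpha\neq1$.*

1. *If $\alpha+2\beta\ge2$, then $\mathcal N(t)\approx(1+t)^{-\min(\mu_0,2)/2}$.*
2. *If $\alpha+2\beta<2$, then $\log\mathcal N(t)\approx t^{\vartheta}$ for large $t$, where $\vartheta=\min(1-\beta,\,2-\alpha-2\beta)>0$.*

Write $\Delta_hS(t)=S(t+h)-S(t)$.

**Theorem 4.**

1. *The hypotheses of [HW], for any $m$, imply*
$$S\in L^\infty,\qquad\|\Delta_h^2S\|_{L^1(0,\infty)}\lesssim h\quad(h>0). \tag{Z}$$
*Condition (Z) implies (A) with $p=1$. Condition (A) does not imply (Z).*
2. *One cannot allow $p=2$ in (A). For every $\epsilon>0$ there is a smooth $\sigma$ with $|\sigma|\le\epsilon/(1+t)$, $S$ bounded and $\sup_k[F_k]_2<\infty$, such that $\lambda\mathcal N$ is unbounded for every $\mu=\mu_0/(1+t)$.*

Thus Theorems 1 and 2 strictly contain both main theorems of [HW]. By (4), they also cover the phases $t(\log t)^\varrho$ and $t(\log\log t)^\varrho$ for all $\varrho\ne0$, with amplitude $t^{-\beta}$ for any $\beta>1/2$. This removes the losses in the examples of [HN]. It also settles Example 3.2 of [HW], which their method could not treat. Conditions (A) and (B) are sufficient, and we do not claim they are necessary.

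**Credit for methods.** Condition (Z) is the counterpart of the second-order condition in [GG3]. The use of $p$-variation for differential equations goes back to Young [Y] and Lyons [L], and it was applied to the nonlinear Fourier transform in [OSTTW]. Lemma 5 is a transformation of Harris–Lutz type [HL]. Lemma 6 is an elementary relative of the entropy estimates of Bessonov and Denisov [BD].

## 2. Tools

Call a linear system *$K$-stable* on an interval if $|Y(t)|\le K|Y(s)|$ for all solutions and all $s,t$ in the interval. Variation of constants and Gronwall's inequality give the following principle.

**(P)** If $Y'=AY$ is $K$-stable, then $Y'=(A+A_1)Y$ is $K\exp(K\int|A_1|)$-stable.

In particular, neutrality is preserved by $L^1$ perturbations of $\sigma$.

Let $B(t)=\int_0^tb$. For a real solution of (1), the function $\zeta=e^{B/2+ikt}(kv+iv')$ satisfies
$$\zeta'=\tfrac12b\,e^{2ikt}\,\bar\zeta,\qquad|\zeta|=e^{B/2}|V|. \tag{6}$$
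We identify $\mathbb C$ with $\mathbb R^2$. The symbol $O(x)\eta$ denotes a real-linear map of norm $\lesssim x$ applied to $\eta$.

**Lemma 5.** *Let $\zeta'=q\bar\zeta$ with $q\in L^1_{\rm loc}$. Let $\gamma$ be locally absolutely continuous with $|\gamma|\le C_0$. There is a real-linear substitution with $|\eta|\approx|\zeta|$ such that*
$$\eta'=(q-\gamma')\bar\eta+O\big(|\gamma|(|q|+|\gamma'|)\big)\eta. \tag{7}$$
*Moreover, for nonzero solutions and $s\le t$,*
$$\Big|\log\frac{|\zeta(t)|}{|\zeta(s)|}\Big|\lesssim1+\int_s^t\big(|q-\gamma'|+|q||\gamma|^2\big). \tag{8}$$
*The constants depend only on $C_0$.*

*Proof.* The maps $Mz=q\bar z$ and $\Gamma z=\gamma\bar z$ are symmetric on $\mathbb R^2$. Put $\zeta=e^\Gamma\eta$. The coefficient matrix for $\eta$ is
$$e^{-\Gamma}Me^\Gamma-\int_0^1e^{-x\Gamma}\Gamma'e^{x\Gamma}dx=M-\Gamma'+[M-\tfrac12\Gamma',\Gamma]+O\big(|\gamma|^2(|q|+|\gamma'|)\big).$$
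This gives (7). The commutator is skew-symmetric, so it does not contribute to $(\log|\eta|)'$. Since $|\gamma|^2|\gamma'|\le|\gamma|^2|q|+C_0^2|q-\gamma'|$, we obtain (8). ∎

**Lemma 6.** *Let $b\in L^1_{\rm loc}$ be real and let $\kappa>0$. There is a locally absolutely continuous $g$ with $g(0)=0$ and $g'+2\kappa\sinh g=b$ such that, for all $T$,*
$$H(T):=2\kappa\int_0^T(\cosh g-1)\le B(T)+2\log\big((1+\kappa^{-1})\mathcal N(T)\big). \tag{9}$$
*If $b$ is neutral, then also $H(T)\le B(T)+2\log K$.*

*Proof.* For $k\in\mathbb C$, solve (1) with $v(0)=1$ and $v'(0)=-ik$. The function $\Phi(k)=k\,v(T)v'(T)$ is entire, and Gronwall's inequality gives $|\Phi(k)|\le C_T|k|^2e^{2T|k|}$.

For real $k$ we have $|\Phi|\le\frac12|V(T)|^2\le|k+i|^2\mathcal N(T)^2$. The Phragmén–Lindelöf theorem, applied to $\Phi/(k+i)^2$ in the upper half-plane, gives
$$|\Phi(i\kappa)|\le(1+\kappa)^2\mathcal N(T)^2e^{2\kappa T}.$$
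In the neutral case $|\Phi|\le K^2k^2$ on $\mathbb R$. The same argument for $\Phi/k^2$ gives $|\Phi(i\kappa)|\le K^2\kappa^2e^{2\kappa T}$.

At $k=i\kappa$ we have $(e^Bv')'=\kappa^2e^Bv$ and $v'(0)=\kappa$. Hence $v$ and $v'$ stay positive. Put $g=\log(\kappa v/v')$. Then
$$g'=b-2\kappa\sinh g,\qquad(\log (vv'))'=2\kappa\cosh g-b.$$
Integration gives $H(T)=B(T)+\log\big(\kappa^{-2}e^{-2\kappa T}|\Phi(i\kappa)|\big)$, and both claims follow. ∎

Let $\sigma$ be neutral. The propagator of $V$ from $0$ to $t$ has determinant $e^{-S(t)}$, so $|S|\le2\log K$. Apply Lemma 6 with $b=\sigma$ and $\kappa=k$, and put $f=S-g$. From $f'=2k\sinh(S-f)$ and $f(0)=0$ we get $|f|\le\|S\|_\infty$. Also $H\le4\log K$. Hence for every $k>0$ there is a decomposition
$$S=f+g,\qquad\|f\|_\infty+\|g\|_\infty+k\|g\|_2^2+k^{-1}\|f'\|_2^2\le C, \tag{10}$$
with $C$ depending only on $K$.

Given any decomposition (10) and a solution of (1) with $b=\mu+\sigma$, put $W=(e^{f/2}kv,\ e^{S-f/2}v')$. Then $|W|\approx|V|$. With
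$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
differentiation gives
$$W'=\Big(kJ+\mathcal R-\frac\mu2(I-Z)\Big)W,\qquad\mathcal R=\begin{pmatrix}f'/2&k(e^{-g}-1)\\-k(e^g-1)&-f'/2\end{pmatrix}. \tag{11}$$
By (10), $\int_0^\infty|\mathcal R|^2\lesssim k$.

## 3. Proof of Theorem 1

Here $\mu=0$, and all constants are independent of $k$.

### Condition (A)

**Step 1: the decomposition (10).** Integration by parts on intervals of length at most $\pi/k$ gives $|F_k-\widetilde F_k|\lesssim\|S\|_\infty$. So $F_k$ is uniformly bounded. Another integration by parts gives
$$\Big|\int_0^TS(t)e^{i\tau t}dt\Big|\lesssim|\tau|^{-1}\qquad(T>0,\ \tau\in\mathbb R\setminus\{0\}).$$
Let $f(t)=k\int_0^te^{-k(t-s)}S(s)\,ds$ and $g=S-f$. Both are bounded, and $f'=kg$. On $[0,T]$, the function $g$ is obtained from $S1_{[0,T]}$ by a Fourier multiplier of modulus $|\tau|(k^2+\tau^2)^{-1/2}$. By Plancherel's theorem,
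$$\int_0^Tg^2\lesssim\int_{\mathbb R}\frac{d\tau}{k^2+\tau^2}\lesssim\frac1k .$$
This proves (10).

**Step 2: averaging.** We have $\mathcal R=\frac12f'Z-kgX+O(kg^2)$. Thus $\zeta=e^{ikt}(W_1+iW_2)$ satisfies
$$\zeta'=q\bar\zeta+O(kg^2)\zeta,\qquad q=(\tfrac12f'-ikg)e^{2ikt}.$$
By (P) and (10), we may discard the error term.

Note that $|q|\lesssim k|g|$ and $q=Q'$, where $Q=\frac12(F_k-g_1)$ and $g_1=ge^{2ikt}$. Let a tilde denote averaging over $[t,t+\pi/k]$, and put
$$\gamma=Q-\tfrac12\widetilde F_k=(Q-\widetilde Q)-\tfrac12\widetilde g_1 .$$
The last expression shows that
$$\|\gamma\|_\infty\lesssim\|g\|_\infty,\qquad\|\gamma\|_2\lesssim\|g\|_2,\qquad\|\gamma'\|_2\lesssim k\|g\|_2.$$
So the error in (7) has $L^1$ norm $\lesssim k\|g\|_2^2\lesssim1$. By (P), it remains to prove uniform stability of $\eta'=\frac12\widetilde F_k'\,\bar\eta$.

**Step 3: Young's inequality.** For $1\le p<2$ and absolutely continuous paths on $[s,t]$, Young's inequality [Y] gives
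$$\Big[\int_s^{\,\cdot}\bar\eta\,dF\Big]_p\le C_p[F]_p\big(|\eta(s)|+[\eta]_p\big).$$
On an interval where $C_p[\widetilde F_k]_p\le1$, it yields $[\eta]_p\le|\eta(s)|$. So $|\eta|$ at most doubles there, and the same holds backwards in time.

The quantity $[\widetilde F_k]_p^p$ is continuous and superadditive as a function of the interval. Hence $[0,\infty)$ splits into at most $1+(C_p[\widetilde F_k]_p)^p$ such intervals. This proves uniform stability. ∎

### Condition (B)

Let $\psi\in C^3$ be real with $|\psi''|=w^2>0$, and let $A\ge1$ be a constant. Put
$$\Omega=(\psi'^2+A^2w^2)^{1/2},\qquad\gamma=-i\,a\,e^{i\psi}\,\psi'/\Omega^2 .$$
Then $ae^{i\psi}-\gamma'=e^{i\psi}\big(aA^2w^2\Omega^{-2}+i(a\psi'\Omega^{-2})'\big)$. Consequently
$$|\gamma|\le\frac{|a|}\Omega,\qquad|ae^{i\psi}-\gamma'|\le\frac{4A^2|a|w^2}{\Omega^2}+\frac{|a'|+2|a||w'|/w}{\Omega}. \tag{12}$$
The derivative of $\arctan(\psi'/(Aw))$ is $A(\psi''w-\psi'w')/\Omega^2$, and $\psi''$ has constant sign. On every compact interval we therefore have
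$$\mathcal I:=\int\frac{w^3}{\Omega^2}\le\frac\pi A+\int\frac{|w'|}\Omega . \tag{13}$$

By (P), it suffices to work on $[t_0,\infty)$. Suppose first that $P$ is a trigonometric polynomial. For $j\ne0$ and $k\ge0$, apply the construction with $A=1$, $\psi_j=j\phi+2kt$ and $w_j=|j|^{1/2}w$.

By (13) and Cauchy–Schwarz,
$$\mathcal I_j\le\pi+\mathcal I_j^{1/2}\Big(\int w_j'^2w_j^{-3}\Big)^{1/2}\le\pi+C\mathcal I_j^{1/2}.$$
So $\mathcal I_j\lesssim1$ on the whole half-line. Cauchy–Schwarz then also gives $\int(|a'|+|w'|)/\Omega_j\lesssim|j|^{-3/4}$. Since $|a|\lesssim|j|^{-1/2}w_j$, (12) yields
$$\|\gamma_j\|_\infty+\|ae^{i\psi_j}-\gamma_j'\|_1+\Big(\int|a||\gamma_j|^2\Big)^{1/2}\lesssim|j|^{-1/2}.$$

Put $q=\frac12\sigma e^{2ikt}$ and $\gamma=\frac12\sum c_j\gamma_j$. The triangle inequality and $|q|\le\|P\|_\infty|a|$ give
$$\|\gamma\|_\infty+\int\big(|q-\gamma'|+|q||\gamma|^2\big)\le C.$$
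For $k=0$ this shows that $S$ is bounded. For $k>0$, (6) and (8) then give neutrality.

The constants depend on $P$ only through upper bounds for $\|P\|_\infty$ and $\sum|c_j||j|^{-1/2}$. For general $P$, the Fejér means $P_N$ obey the same bounds and converge to $P$ almost everywhere. As $\phi'$ has at most one zero, $aP_N(\phi)\to aP(\phi)$ in $L^1_{\rm loc}$. The solutions therefore converge, and the estimate passes to the limit. ∎

## 4. Proof of Theorem 2

Until the last step, constants depend only on $K$. Put $L=K^2$, so that $e^{\pm S}\le L$.

**Lemma 7.** *Let $\nu=\min(\mu,k^2/\mu)$. For all $k>0$ and $s\le t$, nonzero solutions of (1) satisfy*
$$\Big|\log\frac{\lambda(t)|V(t)|}{\lambda(s)|V(s)|}\Big|\le C\Big(1+\frac1k\int_s^t\mu^2\Big), \tag{14}$$
$$|V(t)|\le C\exp\Big(-c\int_s^t\nu\Big)|V(s)|. \tag{15}$$

*Proof.* We may assume that $\mu$ is Lipschitz: replace it by $h^{-1}\int_t^{t+h}\mu$ and let $h\to0$. Each region considered below is an interval, so it suffices to treat the regions separately.

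*Proof of (14).* By (11), $Y=\lambda W$ solves $Y'=(kJ+\mathcal R+\frac\mu2Z)Y$. By neutrality, the system with matrix $kJ+\mathcal R$ is uniformly stable.

Where $\mu\ge k$, use (P) and $\mu\le\mu^2/k$.

Where $\mu\le k$, put $Y=(I+\Gamma)Y_*$ with $\Gamma=-\frac{\mu}{4k}X$. Since $[kJ,\Gamma]=-\frac\mu2Z$,
$$Y_*'=(kJ+\mathcal R)Y_*+(I+\Gamma)^{-1}\Big([\mathcal R,\Gamma]+\frac\mu2Z\Gamma-\Gamma'\Big)Y_* .$$
The last matrix has $L^1$ norm $\lesssim k^{-1}\int(|\mathcal R|^2+\mu^2+|\mu'|)\lesssim1+k^{-1}\int\mu^2$. Now use (P).

*Proof of (15).* Fix $\delta\in(0,1)$ with $C\delta\le1/4$, where $C$ is the constant in (14).

(i) Where $\mu\le\delta k$, (15) follows from (14).

(ii) Where $\delta k\le\mu\le2L^2k$, put $Q=|W|^2+\epsilon W_1W_2$. For a small fixed $\epsilon>0$ we have $Q\approx|W|^2$, and (11) gives
$$Q'=-2\mu W_2^2+\epsilon(kW_2^2-kW_1^2-\mu W_1W_2)+O(|\mathcal R|Q)\le\big(-ck+Ck^{-1}|\mathcal R|^2\big)Q .$$
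Integrate, using $\nu\le k$ and $\int|\mathcal R|^2\lesssim k$.

(iii) Suppose $\mu\ge2L^2k$ on $[s,t]$. Solve $\theta'=\mu\theta-ke^{-S}$ backwards from $\theta(t)=k/\mu(t)$. By variation of constants, $\theta(\tau)$ is a weighted average of $k/\mu(t)$ and the values of $ke^{-S}/\mu$ on $[\tau,t]$. Hence
$$\frac{k}{L\mu}\le\theta\le\frac1{2L}.$$
Put $z=e^Sv'$ and $y=kv+\theta z$. Then
$$y'=-k\theta e^S(y-\theta z),\qquad z'=-ke^S(y-\theta z)-\mu z .$$
The arithmetic–geometric mean inequality gives
$$yy'\le-\frac{k^2}{2L^2\mu}y^2+\frac{\mu}{32L^4}z^2,\qquad zz'\le\frac{L^2k^2}{\mu}y^2-\frac\mu2z^2 .$$
So $Q=y^2+z^2/(4L^4)$ satisfies $Q'\le-c(k^2/\mu)Q$. Since $Q\approx|V|^2$, this proves (15). ∎

Write $d=R/\sqrt G$. Monotonicity of $\mu$ gives $G'\le1/\mu$. From $G''=1-\mu G'\le1$ and $G'(0)=0$ we get $G'^2\le2G$. Thus $\sqrt G$ is non-decreasing and $1$-Lipschitz. Since $R\ge(1+t)\lambda^{-2}$, it follows that $\lambda^{-2}\le d$.

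**Low frequencies.** Let $\varepsilon=1/(4L^2)$ and $\rho=\lambda^2e^S$. Equation (1) gives
$$v'(t)=\frac1{\rho(t)}\Big(v'(0)-k^2\int_0^t\rho v\Big).$$
If $k^2G(t)\le\varepsilon$, integration yields
$$\Big|v(t)-v(0)-v'(0)\int_0^t\rho^{-1}\Big|\le\frac14\sup_{[0,t]}|v| .$$
For normalised solutions we obtain $|v|\lesssim R$ and $|v'|\lesssim\lambda^{-2}+k^2G'R$. Therefore
$$|V(t)|\lesssim d(t)\qquad\text{if }k^2G(t)\le\varepsilon. \tag{16}$$
For the data $v(0)=v'(0)=1$ we obtain $v(t)\ge\frac23(1+\int_0^t\rho^{-1})$. For this solution,
$$|V(t)|\gtrsim d(t)\qquad\text{if }k^2G(t)=\varepsilon. \tag{17}$$

**Upper bound in (5).** Fix $k$, $t$ and a normalised solution. By (16) we may assume $k^2G(t)>\varepsilon$. Let $\tau\in[0,t]$ be the first time with $k^2G(\tau)\ge\varepsilon$. Then $|V(\tau)|\lesssim d(\tau)$. This follows from (16) if $\tau>0$, and from $d(0)=1$ otherwise.

Choose $T\in[\tau,t]$ with $\mu\ge k$ on $(\tau,T)$ and $\mu\le k$ on $(T,t)$. Put
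$$s=\sup\Big(\{T\}\cup\big\{t'\in(T,t]:\ \mu(t')\ge k\,(k(t'-T))^{-3/4}\big\}\Big),$$
and let $x=\int_\tau^T\nu$ and $y=k(s-T)$. Monotonicity of $\mu$ and the definition of $s$ give
$$\int_T^s\nu\ge y^{1/4},\qquad\int_s^t\mu^2\le k\int_0^\infty\min(1,z^{-3/2})\,dz=3k .$$
Also $k^2(G(T)-G(\tau))\le x$ and $\sqrt{G(s)}\le\sqrt{G(T)}+y/k$. As $R$ increases,
$$\frac{d(\tau)}{d(s)}\le\sqrt{\frac{G(s)}{G(\tau)}}\le\Big(1+\frac x\varepsilon\Big)^{1/2}\Big(1+\frac y{\sqrt\varepsilon}\Big).$$
By (15), $|V(s)|\lesssim e^{-c(x+y^{1/4})}d(\tau)\lesssim d(s)$. By (14), $|V(t)|\lesssim d(s)\lambda(s)/\lambda(t)$, as required.

**Lower bound in (5).** Let $s$ maximise $\lambda d$ on $[0,t]$. Put $\ell=\sqrt{G(s)}$ and $k=\sqrt\varepsilon/\ell\le1$. For $s<\tau\le t$, maximality gives
$$e^{\mu(\tau)(\tau-s)/2}\le\frac{\lambda(\tau)}{\lambda(s)}\le\sqrt{\frac{G(\tau)}{G(s)}}\le1+\frac{\tau-s}\ell .$$
Hence
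$$\int_s^t\mu^2\le\frac4\ell\int_0^\infty\frac{\log^2(1+z)}{z^2}\,dz\lesssim k.$$
Use (17) at time $s$ and (14) on $[s,t]$. This gives $\mathcal N(t)\gtrsim d(s)\lambda(s)/\lambda(t)$, and proves (5).

**The remaining assertions.** Suppose $t\mu(t)\le2$ for large $t$. Then $\lambda(s)/\lambda(\tau)\lesssim(1+s)/(1+\tau)$ for $\tau\le s$. Thus $G(s)\approx(1+s)^2$, and
$$R(s)\le1+\int_0^\infty\min\Big(1,\frac{C(1+s)^2}{\lambda(s)^2\tau^2}\Big)d\tau\lesssim\frac{1+s}{\lambda(s)} .$$
So $\lambda d$ is bounded. It equals $1$ at $0$, so (5) gives $\mathcal N\approx1/\lambda$.

If $\mu\in L^2$, then (14) gives $\lambda(t)^2|V(t)|^2\ge e^{-C(1+1/k)}|V(0)|^2$. Integration over $\xi$ proves the last assertion. ∎

## 5. Proof of Theorem 3

Put $\phi=(1+t)^\alpha$ and $a=r(1+t)^{-\beta}$. Then $w=|\alpha(\alpha-1)|^{1/2}(1+t)^{\alpha/2-1}$.

If $\alpha+2\beta\ge2$, then (4) holds, so $\sigma$ is neutral. Here $\lambda=(1+t)^{\mu_0/2}$ and $G\approx(1+t)^2$, and $R\approx1$ when $\mu_0>2$. Part 1 follows from Theorem 2.

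Now let $\alpha+2\beta<2$, so that $\beta<1$. Integration by parts gives
$$|B(t)|\lesssim\log t+t^{1-\alpha-\beta}=o(t^\vartheta)\qquad(t\to\infty). \tag{18}$$

**Upper bound.** The energy identity gives $\log\mathcal N(t)\le\int_0^t|b|\lesssim t^{1-\beta}$.

For the other exponent, work on the interval $2^j\le1+t\le2^{j+1}$, and put $A=2^{j(1-\alpha/2-\beta)}\ge1$. On this interval,
$$|a|\lesssim Aw,\qquad\int|w'|/w\lesssim1,\qquad\int|a'|/w\lesssim A.$$
Apply (12) and (13) to $\psi_\pm=\pm\phi+2kt$. Since $\Omega\ge Aw$, we get $\mathcal I\lesssim1/A$ and $|\gamma_\pm|\lesssim1$. We also get
$$\int\big(|ae^{i\psi_\pm}-\gamma_\pm'|+|a||\gamma_\pm|^2\big)\lesssim A^3\mathcal I+1\lesssim A^2 .$$
Moreover $\int\mu\lesssim1$ on the interval.

Apply (8) to (6) with $\gamma=(\gamma_+-\gamma_-)/(4i)$. It shows that $\log|\zeta|$ changes by $O(A^2)$ on the interval, uniformly in $k$. Summing over $j$ and using (18) gives $\log\mathcal N(t)\lesssim t^{2-\alpha-2\beta}$.

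**Lower bound.** For large $T$, apply Lemma 6 with $\kappa=T^{\alpha-1}$. Fix a nonzero $\chi\in C_c^\infty(\frac12,1)$ with $\chi\ge0$, and put $\varphi(t)=\chi(t/T)\sin\phi(t)$. Then $|\varphi|\lesssim1$ and $|\varphi'|\lesssim\kappa$.

Write $\sin^2\phi=\frac12(1-\cos2\phi)$ and integrate the oscillating term by parts. Since $\int\mu|\varphi|\lesssim1$, this gives $|\int b\varphi|\gtrsim T^{1-\beta}$.

On the other hand, $b=g'+2\kappa\sinh g$, and
$$|g|\le|\sinh g|\le(\cosh g-1)+\sqrt{2(\cosh g-1)}.$$
Integration by parts and Cauchy–Schwarz therefore give
$$T^{1-\beta}\lesssim\kappa\int_0^T|\sinh g|\lesssim H(T)+\sqrt{T^\alpha H(T)} .$$
Thus $H(T)\gtrsim T^\vartheta$. By (9) and (18), $\log\mathcal N(T)\gtrsim T^\vartheta$. ∎

## 6. Proof of Theorem 4

### The hypotheses of [HW] imply (Z)

Fix $h>0$. Let $T=\inf\{t:\Theta(t)>h\}\in[0,\infty]$ and $S_\infty=\log\omega_\infty$. As $S$ is bounded, (3) gives
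$$\int_0^T|S-S_\infty|\lesssim h,\qquad\int_T^\infty|b^{(m)}|\lesssim h^{-m}.$$
The first bound and the boundedness of $S$ give $\int_0^{T+h}|\Delta_h^{m+1}S|\lesssim h$.

On $[T+h,\infty)$ write $S=B-2\log\lambda$. We have $|\Delta_h^2(2\log\lambda)(t)|\le h(\mu(t)-\mu(t+2h))$. Therefore
$$\int_{T+h}^\infty|\Delta_h^{m+1}S|\lesssim h^{m+1}\int_T^\infty|b^{(m)}|+h^2\mu(h)\lesssim h .$$
So $\|\Delta_h^{m+1}S\|_1\lesssim h$.

We lower the order by Marchaud's classical argument. Suppose $\|\Delta_h^{j+1}S\|_1\lesssim h$ for all $h$, with $j\ge2$. The operator $\Delta_{2h}^j-2^j\Delta_h^j$ is a fixed linear combination of forward translates of $\Delta_h^{j+1}$. So, uniformly in $N$,
$$\|\Delta_h^jS\|_{L^1(0,N)}\le2^{-j}\|\Delta_{2h}^jS\|_{L^1(0,N)}+Ch .$$
Iterate this inequality. The remainder tends to zero because $S$ is bounded, and $\sum_l2^{(1-j)l}$ converges. Letting $N\to\infty$ gives $\|\Delta_h^jS\|_1\lesssim h$. Descending to $j=2$ proves (Z).

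### (Z) implies (A) with $p=1$

Let $h=\pi/(2k)$. For $0\le s\le h$,
$$\Delta_s\Delta_hS(t)=\Delta^2_{(h+s)/2}S(t)-\Delta^2_{(h-s)/2}S(t+s),$$
so $\|\Delta_s\Delta_hS\|_1\lesssim h$. Since $e^{2ikh}=-1$,
$$\widetilde F_k'(t)=-\frac k\pi\int_0^he^{2ik(t+s)}\,\partial_s\big(\Delta_s\Delta_hS(t)\big)\,ds .$$
Integration by parts in $s$ gives $\|\widetilde F_k'\|_1\lesssim kh+k^2h^2\lesssim1$.

### (A) does not imply (Z)

Let $1<p\le2$. For $x,y\in\mathbb C$ we have $|x-y|^p\le2\big||x|^{p-1}x-|y|^{p-1}y\big|$, as one sees by taking the inner product with $x-y$. Hence every locally absolutely continuous path $U$ satisfies
$$[U]_p^p\le2p\int|U|^{p-1}|U'|. \tag{19}$$

Let $z:[0,\infty)\to\mathbb C$ be smooth, with $|z'|\lesssim(1+t)^{-1}$ and $|z''|\lesssim(1+t)^{-2}$. Put $\sigma=4\operatorname{Re}(z'e^{-2it})$. We claim that
$$\sup_{k\ge0}[F_k]_p\lesssim1+[z]_p. \tag{20}$$
It suffices to bound the $p$-variation of $\int_0^tz'(s)e^{i\delta s}ds$ uniformly in real $\delta$.

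* On $[0,1/|\delta|]$, this path differs from $z$ by a path of bounded length.
* On $[1/|\delta|,\infty)$, it differs from $U=z'e^{i\delta t}/(i\delta)$ by a path of bounded length. There (19) gives $[U]_p^p\lesssim\int_{1/|\delta|}^\infty(|\delta|t)^{1-p}t^{-1}dt\lesssim1$.

This proves (20). Taking $k=0$ shows that $S$ is bounded if $[z]_p<\infty$.

Now take $z(t)=\int_1^{\log(e+t)}x^{-1}\sin x\,dx$. Applying (19) to $z-z(\infty)$ gives $[z]_p<\infty$ for $1<p\le2$. So (A) holds. But $\Delta^2_{\pi/2}S$ equals $8z'\sin2t$ up to an integrable function, and $z'\sin2t\notin L^1$. So (Z) fails.

### Failure for $p=2$

Consider the equation
$$\eta'=z'\bar\eta. \tag{21}$$
We construct a path $z$ with $[z]_2<\infty$ for which (21) is not stable. Both properties are independent of the parametrisation.

A *loop* means a piecewise smooth closed path based at $0$. A concatenation $z$ of loops $z_j$ satisfies $[z]_2^2\le2\sum[z_j]_2^2$.

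*Step 1: small loops that rotate.* The loops
$$\ell_N(t)=\sum_{j=1}^N2^{-j}(e^{i4^jt}-1),\qquad0\le t\le2\pi,$$
are uniformly $\frac12$-Hölder, so $[\ell_N]_2\le C$. Also $\int_0^{2\pi}\ell_N'\bar\ell_N=2\pi iN$. By Picard iteration, the propagator of (21) along $x\ell_N$ is $1+2\pi iNx^2+O_N(x^3)$ as $x\downarrow0$.

Take $x^2=1/(4NM)$ and repeat this loop $M$ times. The squared $2$-variation is at most $C/N$, and the propagator tends to multiplication by $i$ as $M\to\infty$. So there are loops with arbitrarily small $2$-variation whose propagator $\Pi$ is arbitrarily close to $i$.

*Step 2: small loops that stretch.* Given $\delta>0$, choose a loop from Step 1 with $2$-variation at most $\delta$. Go along the real segment from $0$ to $\delta$, run a translate of this loop, return along the segment, and run the loop backwards.

The resulting loop has $2$-variation at most $4\delta$. Its propagator $\Pi^{-1}e^{-\delta Z}\Pi e^{\delta Z}$ can be made arbitrarily close to $e^{2\delta Z}$, because $Z$ is complex conjugation and anticommutes with $i$.

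Take $\delta=l^{-3/4}$ and repeat this loop $l$ times. With $\Pi$ close enough to $i$, we obtain a loop whose squared $2$-variation is at most $32\,l^{-1/2}$ and whose propagator has norm at least $\exp(l^{1/4})$. Concatenating these loops for $l=2,4,8,\dots$ gives the required path.

*Step 3: the coefficient.* Parametrise the path smoothly, stopping at corners, and so slowly that its first two derivatives have modulus at most $1$. Then replace the parameter by $\frac\epsilon4\log(1+t)$. The function $\sigma=4\operatorname{Re}(z'e^{-2it})$ satisfies $|\sigma|\le\epsilon/(1+t)$. By (20), $S$ is bounded and $\sup_k[F_k]_2<\infty$.

Let $\mu=\mu_0/(1+t)$ and $k=1$. The coefficient in (6) is
$$q=z'+\bar z'e^{4it}+\tfrac12\mu e^{2it}.$$
Apply (7) with $\gamma=(\bar z'e^{4it}+\mu e^{2it})/(4i)$. This transforms (6) into (21), up to an error $O((1+t)^{-2})\eta$.

Suppose $\lambda\mathcal N$ were bounded. Then the propagator of (6) from time $0$ would be bounded. It is a real $2\times2$ matrix of determinant $1$, so its inverse would be bounded too, and (6) would be stable. By (P), (21) would be stable, a contradiction. ∎
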